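# Auslander's condition on vanishing of cohomology and the halting problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auslander conjectured that the last non-vanishing degree of $\operatorname{Ext}^*(M,N)$, if there is one, is bounded in terms of $M$. We show that over a fixed commutative artinian ring, and for a fixed $M$, it need not be bounded by any computable function of the length of $N$, and that vanishing of cohomology is undecidable. In characteristic zero this happens over the enveloping algebra of $k[x,y]/(x,y)^2$ and over a Gorenstein ring of length $36$. It also happens over finite commutative rings. Finally, we exhibit a ring of length $42$ over which no algorithm recognizes the modules of G-dimension zero.

## Introduction

Christensen and Holm [5] study the noetherian rings $R$ that satisfy Auslander's condition:

> **(AC)** Each finitely generated $R$-module $M$ has a bound $b_M$ such that, for finitely generated $N$, one has $\operatorname{Ext}_R^{>b_M}(M,N)=0$ whenever $\operatorname{Ext}_R^{\gg0}(M,N)=0$.

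They show that such rings satisfy the Auslander–Reiten Conjecture. They also show that, over commutative ones, a module $X$ with $\operatorname{Ext}^{\ge1}_R(X,R)=0$ is totally reflexive. Much of the interest in (AC) comes from the fact that a finite dimensional algebra has finite finitistic dimension if its enveloping algebra satisfies the condition; see [9].

Jorgensen and Şega [11] found commutative algebras that violate (AC), and Smalø [18] found a non-commutative one of dimension four. Their constructions need a scalar $\alpha$ of infinite multiplicative order, so they give nothing over finite fields. The failure is also predictable, since a module with cohomology in a late degree $q$ has a power $\alpha^q$ in its presentation. This leaves room for a weak form of Auslander's conjecture, namely that a bound can be *computed* once both modules are given. Eventual vanishing would then turn the question of total vanishing into a finite calculation. We show that this weak form is false, and that it fails over very familiar rings.

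$$* \; * \; *$$

Consider two statements about a finitely generated module $M$ over a finite dimensional commutative algebra $R$. The input to an algorithm is a module given by matrices over the prime field.

> **(NB)** There is no computable function $b$ such that, for finitely generated $N$, one has $\operatorname{Ext}_R^{>b(\operatorname{length}N)}(M,N)=0$ whenever $\operatorname{Ext}_R^{\gg0}(M,N)=0$.
>
> **(ND)** No algorithm decides, given $N$, whether $\operatorname{Ext}_R^{\ge1}(M,N)=0$, and none decides whether $\operatorname{Ext}_R^{\gg0}(M,N)=0$.

Constant functions are computable, so (NB) rules out (AC). For a field $k$, set
$$D=k[x,y]/(x,y)^2,\qquad C=k[x,y,\xi,\eta]\big/\big((x,y)^2+(\xi,\eta)^2+(x\eta,\;y\xi,\;x\xi-y\eta)\big).$$

**Theorem A.** *Let $k$ have characteristic zero and let $\Lambda$ be $D$ or $C$. Then (NB) and (ND) hold for the module $M=\Lambda$ over $R=\Lambda\otimes_k\Lambda$.*

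The first of these rings is the monomial algebra $k[x,y,z,w]/((x,y)^2+(z,w)^2)$, of length $9$. The second is Gorenstein of length $36$. Both $D$ and $C$ satisfy (AC), even with a uniform bound; see [11, prop. 1.1] and [10, thm. 3.5]. Thus (AC) is not preserved by tensor products, and it does not ascend along flat local maps whose closed fiber satisfies (AC).

A second construction works over all fields.

**Theorem B.** *For every field $k$ there exist a commutative local finite dimensional $k$-algebra $R$ with radical cube zero and a finitely generated $R$-module $M$ for which (NB) and (ND) hold. In particular, Auslander's conjecture fails for finite commutative rings.*

Jorgensen and Şega [12] showed that $\operatorname{Ext}_R^{\ge1}(X,R)=0$ does not force $X$ to be totally reflexive; Lyle [14] has a positive result for finite rings with radical cube zero. The next theorem shows that no effective test can make up the difference.

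**Theorem C.** *Let $k$ have characteristic zero, and let $A$ be the local ring $(C\otimes_kC)\ltimes C$ of length $42$. No algorithm decides whether a finitely generated $A$-module $X$ is totally reflexive, even if it is known that $\operatorname{Ext}_A^{\ge1}(X,A)=0$.*

The closest earlier undecidability results that we know are those of Anick [1]. They concern Hilbert and Poincaré series, and the ring is part of the input. Our starting point is the classical description of Hochschild homology of radical square zero algebras by cyclic permutation of words; compare Cibils [6]. With suitable coefficients, the cyclic permutation becomes a machine acting on a queue, in the spirit of Post's tag systems [15].

Counterexamples to the Auslander–Reiten and Finitistic Dimension Conjectures for Artin algebras have recently been announced [16, 17]; we do not use them. The commutative Auslander–Reiten and Tachikawa Conjectures, for which see [4], are not settled here.

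Section 2 translates homology into queues. Theorems A, C, and B are proved in Sections 3, 4, and 5, respectively. Appendix A shows that failure of (AC) for enveloping algebras is common. In characteristic zero, the enveloping algebra of an artinian Koszul Gorenstein algebra satisfies (AC) only if the algebra is a complete intersection.

## 1. Prerequisites

**1.1.** Modules are finitely generated, and unadorned tensor products are over $k$. We write $(-)^\vee$ for the $k$-dual. For modules over a commutative finite dimensional algebra $R$ one has
$$\operatorname{Ext}^i_R(M,N^\vee)\cong\operatorname{Tor}_i^R(M,N)^\vee. \tag{1.1.1}$$

**1.2.** Let $\Sigma$ be a finite alphabet. A *regular map* is a length-preserving partial map $\tau$ on non-empty words over $\Sigma$ whose graph, viewed as a set of words over $\Sigma\times\Sigma$, is accepted by a finite automaton. Composites of regular maps are regular, and so are unions of regular maps with disjoint domains. In both cases a deterministic automaton can be constructed effectively. Set
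$$\operatorname{Per}\tau=\{\,n\mid \tau^l(z)=z\text{ for some }l\ge1\text{ and some word }z\text{ of length }n\,\}.$$

**1.3.** Fix a deterministic Turing machine with a one-way infinite tape whose halting problem on the inputs $1^j$, $j\ge1$, is undecidable; see [15]. Let $t_j\le\infty$ be its running time on $1^j$. We may assume that it starts on the first cell, never moves off the tape, and reads all its input. Thus $t_j\ge j$.

Consider words of length $n$ with two tracks. The first holds a configuration of the machine on $n$ cells, with the state recorded in the scanned cell. The second is a clock $1^i0^{n-i}$ with $1\le i\le n$. The following partial maps on such words are regular.

- The map $\mathsf s$ performs one step of the machine and raises $i$ by one. It is defined if $i<n$, the state is not halting, and the head stays on the $n$ cells.
- The map $\mathsf s'$ extends $\mathsf s$ to halting configurations with $i<n$, on which it only raises $i$.
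- The map $\mathsf r$ is defined if $i=n$ and the state is halting. It returns the starting configuration on a blank tape, with $i=1$.
- The map $\mathsf w$ changes the first blank tape symbol to $1$.

Set $\tau_j=\mathsf s\cup\mathsf w^j\mathsf r$ and $\tau_j'=\mathsf s'\cup\mathsf w^j\mathsf r$. Because of the clock, a periodic orbit of either map uses $\mathsf w^j\mathsf r$. It then follows the computation on $1^j$ for $n-1$ ticks and must arrive in a halting state. Hence
$$\operatorname{Per}\tau_j=\{n\mid n=t_j+1\},\qquad \operatorname{Per}\tau'_j=\{n\mid n>t_j\}. \tag{1.3.1}$$
Both sets are empty if $t_j=\infty$.

**1.4 Lemma.** *Let $M$ be an $R$-module. Assume that from $j$ one can compute modules $N_j$ and $N_j'$ with the following properties.*

(a) *If $t_j=\infty$, then $\operatorname{Tor}^R_{\ge1}(M,N_j)=0=\operatorname{Tor}^R_{\ge1}(M,N_j')$.*

(b) *If $t_j<\infty$, then $t_j<\sup\{i\mid\operatorname{Tor}^R_i(M,N_j)\ne0\}<\infty$, and $\operatorname{Tor}_i^R(M,N'_j)\neq0$ for infinitely many $i$.*

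*Then (NB) and (ND) hold for $M$.*

*Proof.* By (1.1.1), each of the conditions $\operatorname{Ext}_R^{\ge1}(M,N_j^\vee)=0$ and $\operatorname{Ext}_R^{\gg0}(M,N_j'^\vee)=0$ is equivalent to $t_j=\infty$. This gives (ND). A function $b$ as in (NB) would satisfy $t_j<b(\operatorname{length}N_j)$ whenever $t_j$ is finite. Running the machine for that many steps would decide whether it halts. ∎

## 2. Hochschild homology and queues

Write $D=k\oplus W$, where $W$ has basis $\{x,y\}$. We identify $D$-bimodules with modules over $D\otimes D$.

**2.1.** Let $E$ be a finite dimensional vector space, and let $B=(B_{vw})$ be a family of four endomorphisms of $E$, indexed by $v,w\in\{x,y\}$. Let $N_B$ be the free left $D$-module $D\otimes E$ with the right action
$$(a\otimes e)\,w=\sum_v av\otimes B_{vw}e. \tag{2.1.1}$$
This is a bimodule, as $W^2=0$. For $m\ge1$, define an endomorphism $T_m$ of $E\otimes W^{\otimes m}$ by
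$$T_m(e\otimes w_1w_2\cdots w_m)=\sum_v B_{vw_1}e\otimes w_2\cdots w_mv .$$
It removes a letter from the front of a queue and appends one at the back. Let $T_{-m}$ be the corresponding operator for the family $B^{\mathsf t}=(B_{vw}^{\mathsf t})$ of transposed maps on $E^\vee$. Finally, set $T_0=B_{xx}+B_{yy}$.

**2.2 Lemma.** *Set $\kappa_0=\dim E$ and $\kappa_m=\dim\operatorname{Ker}(T_m+(-1)^m)$ for $m\ge1$. Then*
$$\dim\operatorname{Tor}_m^{D\otimes D}(D,N_B)=\kappa_m+\kappa_{m+1}\quad\text{for all }m\ge0 .$$

*Proof.* The groups are computed by the normalized Hochschild complex $N_B\otimes W^{\otimes m}$; see [13, 1.1]. Since $W^2=0$, its differential is
$$n\otimes w_1\cdots w_m\longmapsto nw_1\otimes w_2\cdots w_m+(-1)^m\,w_mn\otimes w_1\cdots w_{m-1}.$$
It vanishes on $(W\otimes E)\otimes W^{\otimes m}$, and it maps $E\otimes W^{\otimes m}$ into $(W\otimes E)\otimes W^{\otimes(m-1)}$. Identify the last space with $E\otimes W^{\otimes m}$ by moving its first factor to the end. The map then becomes $T_m+(-1)^m$, whose kernel and cokernel both have dimension $\kappa_m$. ∎

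**2.3 Example.** Let $k=\mathbb Q$ and $E=W$. Let $B_{vw}$ send $w$ to $\frac12v$ and the other letter to $0$. Then $T_1$ fixes $\sum_vv\otimes v$. For $m\ge2$ the image of $T_m$ consists of the elements $\sum_v v\otimes zv$ with $z\in W^{\otimes(m-1)}$. On these $T_m$ acts as one half of the cyclic permutation of $z$. Thus $\operatorname{Tor}_m^{D\otimes D}(D,N_B)$ is non-zero for $m=1$ and zero for all $m\ge2$.

**2.4.** The algebra $C$ has basis $1,x,y,\xi,\eta,s$, where $s=x\xi=y\eta$ spans the socle. It contains $D$, and killing $\xi$ and $\eta$ gives a retraction $\pi\colon C\to D$. Let $Y_B$ be the free left $C$-module $C\otimes E$, with $C$ acting on the right through $\pi$ and formula (2.1.1).

**2.5 Lemma.** *For every $m$ one has $\operatorname{Tor}_m^{C\otimes C}(C,Y_B)\cong\operatorname{Tor}_m^{D\otimes D}(D,N_B)$. Moreover, $Y_B^\vee\cong Y_{B^{\mathsf t}}$.*

*Proof.* Consider the homomorphisms $D\otimes D\to C\otimes D\leftarrow C\otimes C$. As $N_B$ is free over the first copy of $D$, one has
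$$(C\otimes D)\otimes^{\mathbf L}_{D\otimes D}N_B\simeq C\otimes_D^{\mathbf L}N_B\simeq Y_B .$$
As $C$ is free over the second copy of $C$, one has $C\otimes^{\mathbf L}_{C\otimes C}(C\otimes D)\simeq D$, where $c\otimes d$ acts by $\pi(c)d$. Over $D\otimes D$ this is the diagonal module. Therefore
$$C\otimes^{\mathbf L}_{C\otimes C}Y_B\;\simeq\; D\otimes^{\mathbf L}_{C\otimes D}Y_B\;\simeq\; D\otimes^{\mathbf L}_{D\otimes D}N_B .$$
The last assertion follows from (2.1.1) and the isomorphism $C^\vee\cong C$. ∎

## 3. Vanishing over enveloping algebras

In this section and the next, $k$ has characteristic zero. All matrices have rational entries, so their ranks may be computed over $\mathbb C$.

**3.1.** Let $G$ be a finite directed graph. Suppose that every edge $\varepsilon$ has a positive rational weight and two labels, $\operatorname{in}\varepsilon$ and $\operatorname{out}\varepsilon$, from a finite alphabet. A path $(\varepsilon_t)_{t\in\mathbb Z}$ has *lag* $m\in\mathbb Z$ if
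$$\operatorname{out}\varepsilon_t=\operatorname{in}\varepsilon_{t+m}\quad\text{for all }t .$$
Let $Z_m(p)$ be the sum, over all paths of lag $m$ with $\varepsilon_{t+p}=\varepsilon_t$ for all $t$, of the product of the weights of $\varepsilon_1,\dots,\varepsilon_p$. Set
$$\rho_m(G)=\limsup_{p\to\infty}Z_m(p)^{1/p}.$$

Assume that the alphabet is $\{x,y\}$. Let $E$ have the vertices as a basis, and let $B_{vw}$ be the weighted adjacency operator of the edges with input $w$ and output $v$. Then
$$\operatorname{trace}T_m^{\,p}=Z_m(p)\quad\text{for all }m\in\mathbb Z\text{ and }p\ge1. \tag{3.1.1}$$
Indeed, for $m\ge1$ the trace is a weighted count of $p$-periodic evolutions of a pair (vertex, queue). Such an evolution is a $p$-periodic path in which the letter written at time $t$ is read at time $t+m$. Transposing the $B_{vw}$ reverses the edges and keeps their labels, which replaces $m$ by $-m$. The case $m=0$ is clear.

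By (3.1.1), the spectral radius of $T_m$ is $\rho_m(G)$. Since $T_m$ has non-negative entries, this number is an eigenvalue by the Perron–Frobenius Theorem.

The difficulty in programming a queue is that a $p$-periodic path of lag $m$ also has lag $m+p$. We use a free choice of colors to make these unwanted paths contribute exponentially little.

**3.2 Lemma.** *From a regular map $\tau$ one can construct a graph $G$ with $\rho_m(G)=1$ if $m-1\in\operatorname{Per}\tau$, and $\rho_m(G)<1$ for all other $m\in\mathbb Z$.*

*Proof.* Take a deterministic automaton over $\Sigma\times\Sigma$ that accepts the graph of $\tau$, and let $q_0$ be its initial state. Take a set of three colors. The labels of $G$ are pairs consisting of an element of $\Sigma\sqcup\{\#\}$ and a color. The vertices are the triples $(q,b,b')$, where $q$ is a state and $b\ne b'$ are colors. There are two kinds of edges.

- A transition $q\to q'$ on the letter $(a,a')$ gives edges $(q,b,b')\to(q',b,b')$ of weight $1$, with input $(a,b)$ and output $(a',b')$.
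- An accepting state $q$ gives *marker* edges $(q,b,b')\to(q_0,b',b'')$ of weight $\frac12$, one for each $b''\ne b'$, with input $(\#,b)$ and output $(\#,b')$.

Consider a periodic path of lag $m$. It contains a marker, since otherwise all inputs would have one color and all outputs another. Cut the path after each marker, and number the resulting blocks by $\mathbb Z$, with time $0$ in block $0$. Block $i$ reads a word $z_i\#$ in a color $b_i$, and it writes $\tau(z_i)\#$ in the color $b_{i+1}\ne b_i$. The automaton is deterministic, so the path is determined by the marker positions, the words $z_i$, and the colors $b_i$.

The set of marker positions is invariant under translation by $m$. Hence this translation takes block $i$ to block $i+h$, where $h$ is independent of $i$, has the same sign as $m$, and satisfies $|h|\le|m|$. The lag condition reads
$$z_{i+h}=\tau(z_i)\quad\text{and}\quad b_{i+h}=b_{i+1}\quad\text{for all }i .$$
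In particular $h\ne0$, so $\rho_0(G)=0$. Now let $m\neq0$.

*Paths with $h\ne1$.* The marker positions have period $|m|$, and the colors have period $|h-1|\le|m|+1$. The words $z_0,\dots,z_{|h|-1}$ have total length less than $|m|$. They determine $z_{i+lh}$ for $0\le i<|h|$ and $l\ge0$, and hence all the $z_i$ by periodicity. Thus the number of such paths is bounded independently of $p$. Any $|m|$ consecutive edges include a marker, so these paths contribute $O(2^{-p/|m|})$ to $Z_m(p)$.

*Paths with $h=1$.* Here $m\ge1$, every block has length $m$, and $p=lm$ for some $l$. The word $z_0$ is fixed by $\tau^l$. The only constraint on the colors is that they properly color a cycle of length $l$, which can be done in $2^l+2(-1)^l$ ways. If $f_l$ is the number of words of length $m-1$ fixed by $\tau^l$, then the contribution to $Z_m(lm)$ is
$$m\,f_l\,\big(2^l+2(-1)^l\big)\,2^{-l}.$$
This is zero for all $l$ if $m-1\notin\operatorname{Per}\tau$. Otherwise it is bounded, and it is at least $1$ for infinitely many $l$. ∎

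**3.3 Proposition.** *From a regular map $\tau$ one can construct a family $B$ and an even integer $c\ge2$ with the following properties.*

(a) *For $i\ge1$, one has $\operatorname{Tor}_i^{D\otimes D}(D,N_B)\ne0$ if and only if $i$ equals $c(n+1)$ or $c(n+1)-1$ for some $n\in\operatorname{Per}\tau$.*

(b) *The operators $T_m\pm1$ are invertible for all $m\le1$.*

*Proof.* Let $G$ be the graph from 3.2, and choose an even integer $c$ larger than the number of labels. Encode the labels by distinct words $x^iy^{c-i}$ with $0<i<c$. Replace each edge of $G$ by a chain of $c$ edges that reads the code of its input and writes the code of its output. Give the first edge of the chain the old weight and the others weight $1$. Call the new graph $G'$, and let $B$ be the associated family.

In a concatenation of code words, $yx$ occurs exactly at the boundaries between them. Hence the lag of a path in $G'$ is divisible by $c$, and so is its period. A path of lag $cm$ in $G'$ is one of $c$ translates of the subdivision of a path of lag $m$ in $G$. Thus $\rho_{cm}(G')=\rho_m(G)^{1/c}$, and $\rho_m(G')=0$ if $c\nmid m$.

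It follows that $T_m$ has spectral radius less than $1$ unless $m=c(n+1)$ with $n\in\operatorname{Per}\tau$. This proves (b). For the exceptional $m$, the number $1$ is an eigenvalue of $T_m$. As $c$ is even, $G'$ is bipartite, so $T_m$ is conjugate to $-T_m$, and $-1$ is an eigenvalue too. Now (a) follows from 2.2. ∎

*Proof of Theorem A.* Apply 3.3 to the maps $\tau_j$ and $\tau_j'$. By (1.3.1) the resulting modules $N_B$ satisfy the hypotheses of 1.4 for $M=D$. By 2.5 the modules $Y_B$ satisfy them for $M=C$. ∎

**3.4 Remark.** The proof of the first assertion of 2.5 uses only that $D$ is a retract of $C$. Thus, in characteristic zero, $\Lambda\otimes\Lambda$ violates (AC) for every commutative finite dimensional algebra $\Lambda$ that has $D$ as a retract.

## 4. G-dimension

Set $S=C\otimes C$ and $A=S\ltimes C$, where $C$ is the diagonal module $S/I$. The ring $S$ is self-injective, and $(-)^*=\operatorname{Hom}_S(-,S)$ is isomorphic to $(-)^\vee$. In particular $(0:_SI)\cong C^*\cong C$. The ideal $(0:_SI)$ is generated by the Casimir element
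$$\nu=s\otimes1+\xi\otimes x+\eta\otimes y+x\otimes\xi+y\otimes\eta+1\otimes s .$$

**4.1 Lemma.** *For an $S$-module $Z$ one has $\operatorname{Ext}_A^{\ge1}(A\otimes_SZ,A)=0$ if and only if $\operatorname{Tor}^S_{\ge1}(Z,C)=0$.*

*Proof.* Set $L=A\otimes_S^{\mathbf L}Z$ and $H_i=\operatorname{Tor}_i^S(Z,C)$. For $i\ge1$ one has $\operatorname{H}_i(L)\cong H_i$, and
$$\operatorname{Ext}_A^i(L,A)\cong\operatorname{Ext}^i_S(Z,S\oplus C)\cong H_i^\vee. \tag{4.1.1}$$
If all these modules vanish, then $L\simeq A\otimes_SZ$. This proves the "if" part.

Conversely, assume that $\operatorname{Ext}_A^{\ge1}(A\otimes_SZ,A)=0$. Suppose that $q\ge1$ is minimal with $H_q\ne0$. The truncation triangle for the map $L\to\operatorname{H}_0(L)$ gives $\operatorname{Ext}_A^q(L,A)\cong\operatorname{Hom}_A(H_q,A)$. The $A$-module $H_q$ is killed by the ideal $I\oplus C$, whose annihilator in $A$ is $(0:_SI)\oplus C\cong C^2$. As $C$ is self-injective, $\operatorname{Hom}_A(H_q,A)\cong\operatorname{Hom}_C(H_q,C^2)$ has twice the length of $H_q$. This contradicts (4.1.1). ∎

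**4.2 Proposition.** *Let $\tau$ and $B$ be as in 3.3, and set $X=A\otimes_SY_B^\vee$. Then $\operatorname{Ext}_A^{\ge1}(X,A)=0$, and $X$ is totally reflexive if and only if $\operatorname{Per}\tau$ is empty.*

*Proof.* Write $Y=Y_B$ and $Z=Y^\vee\cong Y_{B^{\mathsf t}}$. By 2.2, 2.5, and 3.3(b),
$$\operatorname{Tor}^S_{\ge1}(Z,C)=0\quad\text{and}\quad\dim Z/IZ=\dim E=\dim Y/IY. \tag{4.2.1}$$
The first assertion now follows from 4.1.

Consequently, $X$ is totally reflexive if and only if $\operatorname{Ext}_A^{\ge1}(\operatorname{Tr}X,A)=0$, where $\operatorname{Tr}$ is the transpose [2]. One may take $\operatorname{Tr}X=A\otimes_S\operatorname{Tr}Z$, so by 4.1 the condition is $\operatorname{Tor}^S_{\ge1}(\operatorname{Tr}Z,C)=0$.

The module $Z^*\cong Y$ is a second syzygy of $\operatorname{Tr}Z$. By 2.5 and 3.3(a), the groups in degrees at least $3$ therefore vanish exactly when $\operatorname{Per}\tau$ is empty. It remains to show that those in degrees $1$ and $2$ always vanish. A free presentation of $Z$ gives an exact sequence
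$$0\to\operatorname{Tor}_2^S(\operatorname{Tr}Z,C)\to Z^*\otimes_SC\to\operatorname{Hom}_S(Z,C)\to\operatorname{Tor}^S_1(\operatorname{Tr}Z,C)\to0 .$$
Since $C\cong C^*$, the middle map is the natural map $Z^*\otimes_SC^*\to(Z\otimes_SC)^*$. This is symmetric in $Z$ and $C$, so it is also the map $C^*\otimes_SY\to\operatorname{Hom}_S(C,Y)$. In other words, it is
$$\nu\colon Y/IY\longrightarrow(0:_YI).$$
The target is dual to $Z/IZ$, so both sides have dimension $\dim E$ by (4.2.1). For $e\in E$, formula (2.1.1) gives
$$\nu\cdot(1\otimes e)=s\otimes(e+B_{xx}e+B_{yy}e)=s\otimes(1+T_0)e .$$
By 3.3(b) the map has rank $\dim E$, so it is bijective. ∎

*Proof of Theorem C.* Apply 4.2 to $\tau_j$. The resulting module $X$ is computable from $j$ and satisfies $\operatorname{Ext}_A^{\ge1}(X,A)=0$. It is totally reflexive if and only if $t_j=\infty$. ∎

**4.3 Remark.** Over an artinian local ring, a module of finite G-dimension is totally reflexive by the Auslander–Bridger formula. Hence finiteness of G-dimension is also undecidable over $A$.

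## 5. Finite rings

The argument in Section 3 depends on the absolute values of eigenvalues. Over an arbitrary field we instead build an automaton into the ring. We may take $k$ to be a prime field, since the hypotheses of 1.4 survive extension of scalars. In this section $W$ is any finite dimensional space, and $D=k\oplus W$ with $W^2=0$.

**5.1.** A *linear automaton* on $W$ consists of a finite dimensional space $U$, a vector $u_0\in U$, and a linear map $\sigma\colon W\otimes U\to U\otimes W$. It is *reversible* if $\sigma$ is bijective. Define $\varphi_m\colon W^{\otimes m}\to U\otimes W^{\otimes m}$ by
$$\varphi_0(1)=u_0,\qquad \varphi_m(w\otimes z)=(\sigma\otimes1)(w\otimes\varphi_{m-1}(z)).$$
Each $\lambda\in U^\vee$ gives an element $((\lambda\otimes1)\varphi_m)_{m\ge1}$ of the algebra $\Pi=\prod_{m\ge1}\operatorname{End}(W^{\otimes m})$. These elements are the *coefficients* of the automaton.

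By forming direct sums, any finitely many coefficients of automata become coefficients of a single automaton. It is reversible if the given ones are. For $g\in\operatorname{GL}(W)$, the sequence $g^\otimes=(g^{\otimes m})$ is a coefficient of a reversible automaton with $U=k$.

The next construction is modeled on the complexes of $2\times2$ matrices in [11], with the powers of a scalar replaced by the maps $\varphi_m$.

**5.2 Lemma.** *For every reversible automaton there exist a commutative local finite dimensional algebra $R$ with radical cube zero and an $R$-module $M$ with the following property. From any square matrix $O$ of coefficients one can construct an $R$-module $N$ with*
$$\dim\operatorname{Tor}_m^R(M,N)=\dim\operatorname{Ker}O_m+\dim\operatorname{Ker}O_{m+1}\quad\text{for all }m\ge1 .$$

*Proof.* For $w\in W$ write $w'=w\otimes1$ and $w''=1\otimes w$ in $D\otimes D$. Let $\widetilde W$ be a copy of $W$. Define graded $D\otimes D$-modules, concentrated in degrees $1$ and $2$, as follows:
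$$\begin{aligned}
J_1&=(U\otimes W)\oplus(U\otimes W\otimes W), & w'(u\otimes v)&=-\sigma(w\otimes u)\otimes v, & w''(u\otimes v)&=u\otimes v\otimes w;\\
J_2&=\widetilde W\oplus(W\otimes W), & w'\tilde v&=v\otimes w, & w''\tilde v&=-w\otimes v .
\end{aligned}$$
Since $\sigma$ is bijective, $J=J_1\oplus J_2$ is free over each copy of $D$. The graded ring $R=(D\otimes D)\ltimes J$ vanishes in degrees above $2$.

Set $F_m=R\otimes(W^{\otimes m}\oplus W^{\otimes m})$, and write $[z]'$ and $[z]''$ for the two copies of $z\in W^{\otimes m}$. For $w\in W$ and $z\in W^{\otimes(m-1)}$ put
$$\partial[w\otimes z]'=w'[z]'+\varphi_m(w\otimes z),\qquad \partial[w\otimes z]''=w''[z]''+\tilde w[z]' .$$
Here an element $u\otimes v\otimes z_1$ of $U\otimes W\otimes W^{\otimes(m-1)}$ stands for $(u\otimes v)[z_1]''$.

We check that $\partial^2=0$. Products within $J$, or within the radical of one copy of $D$, vanish. In $\partial^2[w\otimes z]'$ two terms remain, both in $(U\otimes W\otimes W)\otimes W^{\otimes(m-2)}$. They are $w'\varphi_{m-1}(z)=-\varphi_m(w\otimes z)$ and $\varphi_m(w\otimes z)$, so they cancel. Similarly,
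$$\partial^2[w\otimes v\otimes z]''=(w''\tilde v+v'\tilde w)[z]'=0 .$$

In the complexes $JF$ and $F/JF$, the second terms of $\partial$ vanish. Each of them is therefore a direct sum of two complexes obtained by tensoring the minimal $D$-free resolution of $k$ with a free $D$-module. Thus $F$ is a free resolution of $M=\operatorname{H}_0(F)$.

The matrix $O$ is given by a linear map $\theta\colon U\to\operatorname{End}(E)$ with $E=k^n$: one obtains $O_m$ by applying $\theta$ to the first factor of $\varphi_m$. Let $N=E\oplus(E\otimes W)$ be the graded $R$-module, in degrees $0$ and $1$, with
$$w'e=\tilde we=e\otimes w,\qquad w''e=0,\qquad (u\otimes v)e=\theta(u)e\otimes v .$$
The differential of $F\otimes_RN$ vanishes on the part with coefficients in $E\otimes W$. On the part with coefficients in $E$, it is the endomorphism
$$(a,b)\longmapsto(a+b,\;O_ma)$$
of $(E\otimes W^{\otimes m})^2$. Its kernel and cokernel both have dimension $\dim\operatorname{Ker}O_m$, and the formula follows. ∎

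Suppose that $1\in\Pi$ is a coefficient of a given automaton. Its *rational closure* is the smallest subalgebra of $\Pi$ that contains the coefficients, and that contains the inverse of each of its elements that is a unit in $\Pi$. The next lemma is the usual linearization trick; compare [7, ch. 7].

**5.3 Lemma.** *From an expression for an element $O$ of the rational closure one can construct a square matrix $O'$ of coefficients with $\operatorname{Ker}O'_m\cong\operatorname{Ker}O_m$ for all $m$.*

*Proof.* Consider the elements $aX^{-1}b$, where $X$ is a matrix of coefficients that is invertible over $\Pi$, and $a$ and $b$ are a row and a column over $k$. Block diagonal matrices show that these elements form a subspace. Now use the matrices
$$\begin{pmatrix}1&-O\\0&1\end{pmatrix},\qquad\begin{pmatrix}X&-ba'\\0&X'\end{pmatrix},\qquad\begin{pmatrix}X&b\\a&0\end{pmatrix}.$$
The first shows that the subspace contains every coefficient $O$. The inverse of the second has upper right block $X^{-1}ba'X'^{-1}$, so the subspace is closed under products. If $aX^{-1}b$ is a unit, then the third matrix is invertible, and its inverse has $-(aX^{-1}b)^{-1}$ in the lower right corner.

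Thus every element $O$ of the rational closure has the form $aX^{-1}b$. The third matrix then serves as $O'$. ∎

Inverses allow us to dispense with reversibility.

**5.4 Lemma.** *Let finitely many coefficients $O$ of arbitrary automata on $W_0\neq0$ be given. There exist a space $W$, maps $W_0\xrightarrow{\iota}W\xrightarrow{\pi}W_0$ with $\pi\iota=1$, and a reversible automaton on $W$ whose rational closure contains all the sequences $\iota^\otimes O\pi^\otimes$.*

*Proof.* We may assume that the given coefficients come from one automaton $(U,u_0,\sigma)$ with $\dim U\ge2$. Set $W=U\otimes W_0\otimes U^\vee$ and choose any $\iota$ and $\pi$ with $\pi\iota=1$. For dual bases $(e_i)$ and $(e_i^\vee)$ of $U$ and $U^\vee$, define endomorphisms of $W$ by
$$h_1(v)=\sum_i\sigma(\pi v\otimes e_i)\otimes e_i^\vee,\qquad h_2(u\otimes w\otimes f)=f(u)\,\iota w .$$
The map $(u\otimes w\otimes f)\otimes u'\mapsto u\otimes(u'\otimes w\otimes f)$, with the vector $u_0$, is a reversible automaton on $W$. Its coefficient $L_\lambda$ moves each factor $U$ one place to the left, inserts $u_0$ at the right end, and applies $\lambda$ at the left end. If $O$ is the coefficient of $\sigma$ belonging to $\lambda$, then
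$$\iota^\otimes O\pi^\otimes=h_2^\otimes L_\lambda h_1^\otimes ,$$
because $h_2$ feeds the state leaving each position into the position on its left. (This factorization is familiar from matrix product operators.)

It remains to obtain $h_1^\otimes$ and $h_2^\otimes$. Both maps have corank at least $2$. Each is therefore a product of invertible maps and of coordinate projections that kill exactly two basis vectors. Let $P$ be such a projection, killing $v_0$ and $v_1$. Define a reversible automaton with states $s_0,s_1$, indices taken modulo $2$, by
$$v_j\otimes s_i\mapsto s_j\otimes v_{i+j},\qquad w\otimes s_i\mapsto s_i\otimes w\quad\text{for the other basis vectors }w .$$
Start it in the state $s_i$. Let $G_i$ be the coefficient for $s_0^\vee+s_1^\vee$, and $G_i'$ the one for $s_0^\vee$.

The operator $G_i$ permutes the words of each length, since the input can be recovered from the output by reading from the right. The operator $G_i^{-1}G_i'$ is the projection onto the words that lead to the state $s_0$. These are the words whose leftmost letter from $\{v_0,v_1\}$ is $v_0$, together with, if $i=0$, the words that have no such letter. Hence
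$$P^\otimes=G_0^{-1}G_0'-G_1^{-1}G_1' .$$
Finitely many reversible automata have been used. Take their direct sum with the one that gives $1$. ∎

*Proof of Theorem B.* Let $W_0$ have the alphabet from 1.3 as a basis. A regular map $\tau$ gives operators $\hat\tau_m$ on $W_0^{\otimes m}$, which send a word $z$ to $\tau(z)$, or to $0$ if $\tau(z)$ is undefined.

The sequence $\hat\tau$ is a coefficient of a linear automaton. To see this, take a deterministic automaton that accepts the graph of $\tau$ reading from right to left, with transition function $\delta$. Let $U$ be spanned by its states and let $u_0$ be its initial state. Put $\sigma(a\otimes q)=\sum_{a'}\delta(q,(a,a'))\otimes a'$, and let $\lambda$ be the indicator function of the accepting states.

If $m\notin\operatorname{Per}\tau$, then $\hat\tau_m$ is nilpotent. If $m\in\operatorname{Per}\tau$, then $\hat\tau_m$ fixes the sum of a periodic orbit. Thus $1-\hat\tau_m$ is singular exactly for $m\in\operatorname{Per}\tau$.

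Apply 5.4 to the four sequences that come from $\mathsf s,\mathsf s',\mathsf r$, and $\mathsf w$. Let $R$ and $M$ be given by 5.2 for the resulting automaton; they do not depend on $j$. The map $O\mapsto\iota^\otimes O\pi^\otimes$ preserves sums and products. Hence the rational closure contains $1-\iota^\otimes\hat\tau\pi^\otimes$ for $\tau=\tau_j$ and for $\tau=\tau_j'$, and an expression for it can be computed from $j$. In degree $m$, its kernel is isomorphic to that of $1-\hat\tau_m$.

Lemmas 5.3 and 5.2 now produce a module $N$ such that, for $m\ge1$,
$$\operatorname{Tor}^R_m(M,N)\neq0\iff m\in\operatorname{Per}\tau\ \text{ or }\ m+1\in\operatorname{Per}\tau .$$
By (1.3.1), Lemma 1.4 applies. ∎

**5.5 Remark.** The ring just constructed is not Gorenstein. We do not know whether every finite commutative Gorenstein ring satisfies (AC).

## Appendix A. Enveloping algebras of graded Gorenstein rings

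For Gorenstein algebras, failure of (AC) over the enveloping algebra can often be read off from the Hilbert series.

**A.1 Theorem.** *Let $k$ have characteristic zero, and let $\Lambda$ be a commutative, positively graded, artinian Gorenstein algebra with $\Lambda_0=k$. If $\Lambda\otimes\Lambda$ satisfies (AC), then every root of the Hilbert series $H_\Lambda(t)$ is a root of unity. If $\Lambda$ is Koszul, then $\Lambda\otimes\Lambda$ satisfies (AC) if and only if $\Lambda$ is a complete intersection.*

*Proof.* Write $S=\Lambda\otimes\Lambda$ and $\Lambda=S/I$. Suppose that $\alpha$ is a root of $H_\Lambda$ and not a root of unity. Let $\gamma$ be the automorphism of $\Lambda'=\Lambda\otimes k(\alpha)$ that multiplies degree $i$ by $\alpha^i$. Let $N$ be $\Lambda'$ with the action $(a\otimes b)n=\gamma(a)nb$.

The groups $\operatorname{Tor}^S_m(\Lambda,N)$ are the homology of the twisted Hochschild complex $(\Lambda'^{\otimes(m+1)},b)$, with tensor products over $k(\alpha)$. Set
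$$t(a_0\otimes\cdots\otimes a_m)=(-1)^m\gamma(a_m)\otimes a_0\otimes\cdots\otimes a_{m-1}.$$
As in the untwisted case [13, 2.1.1], one has $b(1-t)=(1-t)b'$, where $b'$ is the differential of the exact bar complex. In internal degree $d>0$ one has $t^{m+1}=\alpha^d\ne1$, so $1-t$ is invertible and the complex is exact. In internal degree $0$ it is the Hochschild complex of a field over itself. Hence $\operatorname{Tor}^S_{\ge1}(\Lambda,N)=0$.

Let $s$ span the socle of $\Lambda$, and let $(a_i)$ and $(a_i')$ be homogeneous bases that are dual for the corresponding Frobenius form. The element $\nu=\sum a_i\otimes a_i'$ has annihilator $I$. In $N$ one has
$$\nu\cdot1=\sum_i\alpha^{\deg a_i}a_ia_i'=H_\Lambda(\alpha)\,s=0 .$$
As $S$ is self-injective, $N$ embeds in a free module $F$. The image of $1$ is killed by $\nu$, so it lies in $IF$. Since $1\notin IN$, the map $N/IN\to F/IF$ is not injective, whence $\operatorname{Tor}_1^S(\Lambda,F/N)\neq0$.

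It follows that the $q$th cosyzygy $N_q$ of $N$ satisfies $\operatorname{Tor}^S_q(\Lambda,N_q)\ne0$ and $\operatorname{Tor}^S_{>q}(\Lambda,N_q)=0$ for every $q\ge1$. By (1.1.1), the ring $S$ violates (AC).

If $\Lambda$ is Koszul, then the Poincaré series of $k$ is $1/H_\Lambda(-t)$. When all roots of $H_\Lambda$ are roots of unity, the Betti numbers of $k$ are therefore polynomially bounded, and $\Lambda$ is a complete intersection by Gulliksen's theorem [8]. Conversely, if $\Lambda$ is a complete intersection, then so is $S$, and $S$ satisfies (AC) by [3, thm. 4.7]. ∎

**A.2 Example.** The algebra $k[x,y,z]/(xy,\,xz,\,yz,\,x^2-y^2,\,x^2-z^2)$ has Hilbert series $1+3t+t^2$. In characteristic zero, its enveloping algebra is a Gorenstein ring of length $25$ that violates (AC).
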